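\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\un}{\underline}
\newcommand{\tGamma}{\tilde{\Gamma}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Poisson reduction by distributions is stably coisotropic}
\author{Claude}
\date{Autonomous unpublished manuscript}

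\begin{abstract}
We give necessary and sufficient conditions for a submanifold of a Poisson manifold, together with a subbundle, to induce a Poisson structure on its quotient. Every such reduction becomes a coisotropic one after enlarging the submanifold inside the product with a symplectic vector space. We find the optimal local bound for the dimension of that space.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A submanifold $C$ of a Poisson manifold $(M,\pi)$ and a subbundle $E\subset TM|_C$ suggest a bracket on the leaf space $\un C=C/(E\cap TC)$. One extends two functions to $M$ so that their differentials annihilate $E$, takes their bracket, and restricts to $C$. It is known when this prescription is well defined. The difficulty is that the result need not satisfy the Jacobi identity.

Marsden and Ratiu \cite{MR} obtained the Jacobi identity by assuming that the functions annihilating $E$ are closed under the bracket. Falceto and Zambon \cite{FZ} noticed that the hypotheses of \cite{MR} force $\sharp E^\circ\subset TC$, and found weaker ones. Cattaneo and Zambon \cite{CZ} recast the problem as graded symplectic reduction. By reducing in two stages they arrived at \cite[Thms.~6.7 and 6.10]{CZ}, which require an auxiliary foliated submanifold containing $C$. These criteria are only sufficient, and \cite[Ex.~4.7]{FZ} shows that a suitable foliation may fail to exist.

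The graded approach has also been applied to homotopy actions \cite{Me} and to Courant algebroids \cite{BCMZ}, but we know of no more general criterion for the problem above. The recent paper \cite{AAFM} characterizes Dirac reduction, that is, pullback to $C$ followed by pushforward to $\un C$. That operation sees only $E\cap TC$. It agrees with ours when $\sharp E^\circ\subset TC$, but not in general (see \cite{CFZ} for the description of the general case by Dirac structures).

In this paper we characterize, in two ways and with no additional hypothesis, the pairs $(C,E)$ for which the reduced bracket is Poisson. The first characterization is the vanishing of explicit tensors along $C$. It contains both theorems of \cite{CZ} and needs no auxiliary submanifold. The second is geometric: the bracket is Poisson if and only if, after multiplying $M$ by some $\RR^{2k}$ and tilting $E$ into the new directions, the pair can be enlarged to a \emph{coisotropic} one with the same quotient. Thus the most elementary kind of reduction accounts for all the others.

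We also determine how much room this takes. Let $d$ be the dimension of $\{\xi\in E^\circ_m:\sharp\xi\in T_mC\}$. Near $m$ one can take $k=\max(d-1,0)$, and in general no smaller $k$ will do. If $d$ is constant on $C$, then $(C,E)$ can be enlarged inside $M$ itself, globally, to a pair with $\sharp E^\circ\subset TC$. Consequently the hypotheses of \cite[Thm.~6.10]{CZ} are necessary in that case. For analytic data they remain necessary under a degeneracy of codimension at least three, but not of codimension two. The Karasev--Weinstein theorem on symplectic realizations is a special case of our construction.

The reader interested only in the statements will find them in Thms.~\ref{crit}, \ref{thick}, \ref{main} and \ref{three}, and in Cor.~\ref{conv}. We do not discuss the Lie 2-group actions of \cite[Part 2]{CZ}.\\

\noindent\textbf{Plan of the paper.} Section \ref{sec:data} fixes the set-up and recalls the earlier criteria, and Section \ref{sec:idea} outlines the strategy. In Section \ref{sec:jac} we compute the Jacobiator of the reduced bracket. In Section \ref{sec:iso} we enlarge submanifolds along Hamiltonian flows, and in Section \ref{sec:thick} we apply this to the graph of the quotient map to obtain the main theorem. Section \ref{sec:stages} contains the converses to reduction in stages. Section \ref{sec:ex} gives examples, including those showing that our bounds are optimal.\\

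\noindent\textbf{Notation.} Submanifolds are embedded, and functions and vector fields may be only locally defined. We write $\sharp\xi=\pi(\xi,\cdot)$ and $X_f=\sharp df$, so that $X_f(g)=\{f,g\}$. Annihilators are denoted by ${}^\circ$, and $N^*C=(TC)^\circ$. As in \cite{CZ}, $\tGamma(E)$ consists of the vector fields on $M$ whose restriction to $C$ lies in $E$, and $C^\infty_E(M)$ of the functions whose differential along $C$ lies in $E^\circ$. We put $W=TM|_C/E=(E^\circ)^*$, and $\equiv$ means equality in $\wedge^\bullet W$. Thus $\cL_Y\pi\equiv0$ means $(\cL_Y\pi)|_C\subset E\wedge TM|_C$. The space $\RR^{2k}$ has coordinates $(s,\sigma)$ and Poisson structure $\sum_i\partial_{\sigma_i}\wedge\partial_{s_i}$, so that $\sharp d\sigma_i=\partial_{s_i}$. References to \cite{CZ} follow the arXiv numbering.

\section{Reduction data}\label{sec:data}

We begin with the objects to be reduced. Fix a Poisson manifold $(M,\pi)$.

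\begin{defi}
A \emph{reduction datum} is a submanifold $C\subset M$ with a subbundle $E\subset TM|_C$ such that $F:=E\cap TC$ has constant rank and is involutive, and its leaf space $\un C$ is a manifold for which the projection $q\colon C\to\un C$ is a submersion.
\end{defi}

For $\xi\in E^\circ_m$ define $\un\xi\in T^*_{q(m)}\un C$ by $\xi|_{TC}=q^*\un\xi$. The map $\xi\mapsto\un\xi$ is onto, with kernel $(TC+E)^\circ$.

Choose a tubular neighborhood whose normal bundle contains a complement of $F$ in $E$. It provides local coordinates $(x,w,y,z)$ in which $C=\{y=z=0\}$, the $x_i|_C$ come from coordinates on $\un C$, and $E$ is spanned by the $\partial_w$ and $\partial_y$. The $x_i$ and $z_j$ lie in $C^\infty_E(M)$, and their differentials frame $E^\circ$. Every $f\in C^\infty_E(M)$ satisfies $f|_C=q^*\un f$ locally, and every function $\un f$ on $\un C$ arises locally in this way.

\begin{defi}\label{def:red}
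We say that $\pi$ \emph{descends} if there is a bivector field $\un\pi$ on $\un C$ with
\begin{equation}\label{eq:desc}
\pi(\xi,\eta)=\un\pi(\un\xi,\un\eta)\qquad\text{for all }m\in C,\ \xi,\eta\in E^\circ_m .
\end{equation}
If $\pi$ descends, the datum is called
\begin{itemize}
\item \emph{reducible} if $\un\pi$ is Poisson,
\item of \emph{Marsden--Ratiu type} if $\sharp E^\circ\subset TC$,
\item \emph{coisotropic} if $E\subset TC$.
\end{itemize}
\end{defi}

Eq.~\eqref{eq:desc} says that $\{f,g\}|_C=q^*\{\un f,\un g\}$ for $f,g\in C^\infty_E(M)$, so this is the notion of reducibility of \cite{MR,FZ}. It implies $\sharp E^\circ\subset TC+E$. Hence coisotropic data are of Marsden--Ratiu type, and they satisfy $\sharp N^*C\subset E\subset TC$. Data of Marsden--Ratiu type are always reducible \cite[Prop.~4.1]{FZ}. The distance from this case is measured by the family of subspaces
$$K:=\{\xi\in E^\circ:\sharp\xi\in TC\},$$
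which has constant rank if and only if $TC+\sharp E^\circ$ does.

The criterion obtained by reduction in stages is the following.

\begin{thm}[{\cite[Thm.~6.10]{CZ}}]\label{CZthm}
Suppose there are a submanifold $A\supset C$ and an integrable distribution $D$ on $A$ with
$$F\subset D|_C\subset E,\qquad \sharp E^\circ\subset TC+D|_C=TA|_C,$$
such that near each point of $C$ some frame of $D$ extends to vector fields $X_i$ on $M$ with $\cL_{X_i}\pi\equiv0$. Then $(C,E)$ is reducible.
\end{thm}

The variant \cite[Thm.~6.7]{CZ} drops the conditions $F\subset D|_C$ and $TC+D|_C=TA|_C$. It assumes instead that $\pi$ descends, that $D|_C\cap TC$ has constant rank, and two further compatibility conditions. The hypotheses of either theorem imply:
\begin{itemize}
\item[$(\dagger)$] there is a subbundle $D_C\subset E$, locally spanned by vector fields $Y$ with $\cL_Y\pi\equiv0$, such that $TC+D_C$ has constant rank and contains $\sharp E^\circ$.
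\end{itemize}

\section{The main idea}\label{sec:idea}

In the language of \cite{CZ}, a reduction datum is a presymplectic submanifold $\cC=E^\circ[1]$ of $T^*[1]M$, and $\pi$ is a self-commuting function $\cS$. Coisotropic data correspond to coisotropic submanifolds to which the Hamiltonian vector field of $\cS$ is tangent. Our aim is to place every reducible $\cC$ inside a submanifold of this kind without changing the quotient. The proofs will be classical, and we allow two operations.

\begin{defi}
A \emph{thickening} of $(C,E)$ is a reduction datum $(A,\tilde E)$ with $C\subset A$ and $\tilde E|_C=E$, such that the inclusion induces a diffeomorphism $\un C\to\un A$.
\end{defi}

\begin{defi}
Let $\lambda\colon E^\circ\to\RR^k$ be smooth and fiberwise linear. The \emph{stabilization} of $(C,E)$ by $\lambda$ is the datum $(C,E_\lambda)$ in $M\times\RR^{2k}$, where $C$ is identified with $C\times\{0\}$ and
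$$E_\lambda^\circ=\{\xi+\lambda(\xi)\cdot d\sigma:\xi\in E^\circ\}.$$
\end{defi}

\begin{lemma}\label{ops}
a) If a thickening of $(C,E)$ is reducible, then so is $(C,E)$, with the same $\un\pi$.

b) A stabilization has the same quotient as $(C,E)$. It is reducible if and only if $(C,E)$ is, with the same $\un\pi$. Under $E_\lambda^\circ\cong E^\circ$, its family $K$ is $K\cap\ker\lambda$.
\end{lemma}
\begin{proof}
For a), restrict \eqref{eq:desc} to points of $C$. For b), the $d\sigma_i$ annihilate $TC$ and $\{\sigma_i,\sigma_j\}=0$, so neither $F$ nor the two sides of \eqref{eq:desc} change. Finally $\sharp(\xi+\lambda(\xi)\cdot d\sigma)=\sharp\xi+\lambda(\xi)\cdot\partial_s$.
\end{proof}

To construct thickenings we proceed as follows.
\begin{itemize}
\item[(a)] If $(C,E)$ is reducible, then $(M\times\un C,\pi\oplus-\un\pi)$ is a Poisson manifold. In it, $E^\circ$ becomes an isotropic subbundle of the conormal bundle of the graph of $q$.
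\item[(b)] If $K$ has constant rank, we move the graph along the corresponding Hamiltonian directions until all of them are tangent. The result is the graph of the quotient map of a thickening.
\item[(c)] In general we first stabilize, to make $K$ small.
\end{itemize}

\section{The Jacobi identity}\label{sec:jac}

In this Section we express reducibility by tensors along $C$. The expressions make sense under the necessary condition
\begin{equation}\label{c1}
\sharp E^\circ\subset TC+E .
\end{equation}
Given \eqref{c1}, we can choose locally finitely many $Y_a\in\tGamma(E)$ and $\rho^a\in\Gamma(W)$ such that
\begin{equation}\label{choice}
\sharp\xi-\sum_a\rho^a(\xi)\,Y_a\in TC\qquad\text{for all }\xi\in E^\circ .
\end{equation}
For instance, the $Y_a$ may extend a frame of a complement of $F$ in $E$. We do not require them to be independent. We abbreviate $\rho^a(df)$ to $\rho^a_f$. By \eqref{choice},
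\begin{equation}\label{key}
\{f,u\}|_C=\sum_a\rho^a_f\,Y_au\qquad\text{if }f\in C^\infty_E(M)\text{ and }u|_C=0 .
\end{equation}

\begin{lemma}\label{deriv}
For $Y\in\tGamma(E)$ and $f,g\in C^\infty_E(M)$ we have, along $C$,
\begin{equation}\label{Yfg}
Y\{f,g\}=(\cL_Y\pi)(df,dg)+\sum_b\big(\rho^b_f\,Y_bYg-\rho^b_g\,Y_bYf\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $Y\{f,g\}=(\cL_Y\pi)(df,dg)+\{Yf,g\}+\{f,Yg\}$. The functions $Yf$ and $Yg$ vanish on $C$, so \eqref{key} applies to the last two terms.
\end{proof}

The next lemma is a tensorial form of the descent criterion of \cite[Sect.~3]{FZ} and \cite[Lemma 5.13]{CZ}.

\begin{lemma}\label{descends}
$\pi$ descends if and only if \eqref{c1} holds and
\begin{equation}\label{c2}
\cL_X\pi+\sum_a\rho^a\wedge[Y_a,X]\equiv0\qquad\text{for all }X\in\tGamma(F).
\end{equation}
It suffices to check \eqref{c2} on extensions of a frame of $F$.
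\end{lemma}
\begin{proof}
Condition \eqref{c1} says that $\pi(E^\circ,(TC+E)^\circ)=0$. Equivalently, at each $m\in C$, eq.~\eqref{eq:desc} defines a bivector at $q(m)$. Since the leaves of $F$ are connected, these bivectors define a field on $\un C$ if and only if $X\{f,g\}$ vanishes on $C$ for all $X\in\tGamma(F)$ and $f,g\in C^\infty_E(M)$.

Now $X$ is tangent to $C$ and $Y_bf$ vanishes on $C$, so $Y_bXf=[Y_b,X]f$ there, and likewise for $g$. By \eqref{Yfg}, $X\{f,g\}$ is therefore the left side of \eqref{c2} evaluated on $(df,dg)$. This also shows that the left side depends only on $X|_C$, and tensorially so.
\end{proof}

\begin{lemma}\label{jacobiator}
Suppose that $\pi$ descends, and define a local section of $\wedge^3W$ by
$$\cJ:=\sum_a\rho^a\wedge\cL_{Y_a}\pi-\sum_{a<b}\rho^a\wedge\rho^b\wedge[Y_a,Y_b].$$
Then for $f,g,h\in C^\infty_E(M)$,
\begin{equation}\label{jac}
q^*\sum_{cyc}\{\un f,\{\un g,\un h\}\}=-\sum_{cyc}\sum_a\rho^a_f\,Y_a\{g,h\}=-\cJ(df,dg,dh).
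\end{equation}
In particular $\cJ$ is independent of the choices, and hence globally defined.
\end{lemma}
\begin{proof}
Choose $l\in C^\infty_E(M)$ with $\un l=\{\un g,\un h\}$. Then $l-\{g,h\}$ vanishes on $C$, and so does $Y_al$. By \eqref{key},
$$q^*\{\un f,\{\un g,\un h\}\}=\{f,l\}|_C=\{f,\{g,h\}\}|_C-\sum_a\rho^a_f\,Y_a\{g,h\}.$$
The Jacobi identity on $M$ gives the first equality.

Now insert \eqref{Yfg}. The Lie derivatives contribute $(\sum_a\rho^a\wedge\cL_{Y_a}\pi)(df,dg,dh)$ to the cyclic sum. The remaining terms are
$$\sum_{cyc}\sum_{a,b}\big(\rho^a_f\rho^b_g\,Y_bY_ah-\rho^a_f\rho^b_h\,Y_bY_ag\big)
=\sum_{cyc}\sum_{a,b}\rho^a_f\rho^b_g\,[Y_b,Y_a]h,$$
where in the second summand we permuted $f,g,h$ cyclically and exchanged $a$ with $b$. The right side is $-\sum_{a<b}(\rho^a\wedge\rho^b\wedge[Y_a,Y_b])(df,dg,dh)$.
\end{proof}

Since the differentials of functions in $C^\infty_E(M)$ span $E^\circ$, the last two lemmas prove:

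\begin{thm}\label{crit}
A reduction datum is reducible if and only if \eqref{c1} holds and, near each point of $C$, for one (hence every) choice as in \eqref{choice}, condition \eqref{c2} holds and
\begin{equation}\label{c3}
\sum_a\rho^a\wedge\cL_{Y_a}\pi\equiv\sum_{a<b}\rho^a\wedge\rho^b\wedge[Y_a,Y_b].
\end{equation}
\end{thm}

Let us compare this with the earlier criteria. For data of Marsden--Ratiu type no $Y_a$ are needed, and \eqref{c3} is empty. In Thm.~\ref{CZthm} and in \cite[Thm.~6.7]{CZ}, let the $Y_a$ extend a frame of $D$. Then $\cL_{Y_a}\pi\equiv0$ and $[Y_a,Y_b]\equiv0$, so every single term of \eqref{c3} vanishes. Condition \eqref{c2} holds for the same reason in the first theorem, and by assumption in the second. So both follow from Thm.~\ref{crit}, and the remaining hypotheses of \cite[Thm.~6.7]{CZ} can be dropped. The sufficiency of $\cL_{Y_a}\pi\equiv0$ for transversal distributions goes back to Vaisman, see \cite[Sect.~2]{MB}. Ex.~\ref{ex:double} shows that cancellation between the terms of \eqref{c3} can be unavoidable.

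\section{Isotropic conormal bundles}\label{sec:iso}

In this Section we carry out Step (b) in an arbitrary Poisson manifold $(P,\Pi)$.

\begin{defi}
An \emph{isotropic pair} $(R,Z)$ is a submanifold $R\subset P$ with a subbundle $Z\subset N^*R$ such that $\Pi(Z,Z)=0$. We put
$$K(R,Z)=\{\zeta\in Z:\sharp\zeta\in TR\},$$
and call the pair \emph{saturated} if $K(R,Z)=Z$. An \emph{extension} of $(R,Z)$ is an isotropic pair $(R',Z')$ with $R\subset R'$ and $Z'|_R=Z$.
\end{defi}

Note that $Z\subset N^*R$ and $\sharp Z\subset TR$ together imply isotropy. We will use a standard fact from the proof of the tubular neighborhood theorem: a smooth map that embeds a submanifold, and has injective differential at its points, embeds a neighborhood of it.

The first step is the classical method of characteristics.

\begin{lemma}\label{trivial}
Let $(R,Z)$ be an isotropic pair such that $K=K(R,Z)$ has constant rank and $Z/K$ is a trivial bundle. Then it has a saturated extension $(A,\tilde Z)$ with $TA|_R=TR+\sharp Z$.
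\end{lemma}
\begin{proof}
We use induction on $\rk(Z/K)$, the case of rank zero being clear. Lift the first element of a frame of $Z/K$ to a section $\zeta$ of $Z$. Since $\zeta$ is conormal, there is a function $u$ near $R$ with $du=\zeta$ along $R$. Its Hamiltonian vector field is nowhere tangent to $R$. If $\phi_t$ is the flow, then $(t,r)\mapsto\phi_t(r)$ embeds a neighborhood of $\{0\}\times R$ in $\RR\times R$. Call the image $R_1$. Then
$$T_{\phi_t(r)}R_1=(\phi_t)_*\big(T_rR\oplus\RR\,\sharp\zeta_r\big),$$
and we define $(Z_1)_{\phi_t(r)}:=(\phi_{-t})^*Z_r$.

The space $Z_r$ annihilates $T_rR$, and by isotropy it annihilates $\sharp\zeta_r$. Hence $Z_1\subset N^*R_1$. Since $\phi_t$ is a Poisson map, $Z_1$ is isotropic and
$$K(R_1,Z_1)_{\phi_t(r)}=(\phi_{-t})^*(K_r\oplus\RR\zeta_r).$$
So $Z_1/K(R_1,Z_1)$ is the pullback of $Z/(K\oplus\RR\zeta)$, a trivial bundle of smaller rank. By induction $(R_1,Z_1)$ has a saturated extension with $TA|_{R_1}=TR_1+\sharp Z_1$. Along $R$ this equals $TR+\sharp Z$.
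\end{proof}

We remove the triviality assumption by adding variables and then eliminating them.

\begin{prop}\label{flowout}
Let $(R,Z)$ be an isotropic pair such that $K=K(R,Z)$ has constant rank. Then it has a saturated extension $(A,\tilde Z)$ with $TA|_R=TR+\sharp Z$.
\end{prop}
\begin{proof}
Embed $Z/K$ as a subbundle $B$ of a trivial bundle $R\times\RR^N$. In $P\times\RR^{2N}$ consider the isotropic pair
$$R'=\{(r,s,0):r\in R,\ s\in B_r\},\qquad Z'=Z\oplus\operatorname{span}(d\sigma_1,\dots,d\sigma_N).$$
We identify $R$ with the zero section of $R'$. Since $R'\to R$ is a submersion,
$$TR'+\sharp Z'=(TR+\sharp Z)\oplus\operatorname{span}(\partial_{s_1},\dots,\partial_{s_N}),$$
which has constant rank. The bundle $Z'/K(R',Z')\cong(TR'+\sharp Z')/TR'$ restricts on $R$ to $(Z/K)\oplus(\RR^N/B)\cong R\times\RR^N$. It is therefore trivial on $R'$, which deformation retracts onto $R$. Let $(A',\tilde Z')$ be the saturated extension given by Lemma \ref{trivial}.

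At points of $R$ the map $s\colon A'\to\RR^N$ is a submersion. So near $R$ the set $A'':=A'\cap\{s=0\}$ is a submanifold, with $TA''|_R=TR+\sharp Z$. Next consider the map $\tilde Z'\to\RR^N$, $\eta\mapsto ds(\sharp\eta)$, which takes the $d\sigma$-components of $\eta$. Along $R$ it is onto with kernel $Z$. After shrinking $A''$, its kernel is a subbundle $Z''$ over $A''$ with $Z''|_R=Z$. By construction
$$Z''\subset N^*A'',\qquad \sharp Z''\subset TA'\cap\ker ds=TA'' .$$

The elements of $Z''$ have the form $\xi+c\cdot ds$ with $\xi\in T^*P$. After shrinking again, the projection to $P$ embeds $A''$ onto a submanifold $A\supset R$. Moreover $\xi+c\cdot ds\mapsto\xi$ embeds $Z''$ onto a subbundle $\tilde Z$ over $A$, since it is injective along $R$. As $ds$ vanishes on $TA''$, each such $\xi$ annihilates $TA$. The vector $\sharp\xi$ is the projection of $\sharp(\xi+c\cdot ds)\in TA''$, so it lies in $TA$. Thus $(A,\tilde Z)$ is the required extension.
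\end{proof}

When $K$ is small we can make $\tilde Z$ the whole conormal bundle. Here $K$ need not have constant rank. The auxiliary submanifold $R^+$ in the proof is in the spirit of \cite{CZ2}.

\begin{prop}\label{coiso}
Let $(R,Z)$ be an isotropic pair. Suppose there is a subbundle $U\subset Z$ of corank at most one with $U\cap K(R,Z)=0$ at every point. Then there is a coisotropic submanifold $A\supset R$ with $N^*A|_R=Z$.
\end{prop}
\begin{proof}
Write $\rk U=n$ and $\rk Z=n+\epsilon$, with $\epsilon\in\{0,1\}$. By assumption $\sharp$ is injective on $U$, and $TR\oplus\sharp U$ is a subbundle of $Z^\circ$. Choose a submanifold $R^+\supset R$ with $TR^+|_R\oplus\sharp U=Z^\circ$. Its conormal bundle $N$ has rank $2n+\epsilon$ and contains $Z$ along $R$.

The kernel of the skew form $\Pi|_N$ is $K^+=\{\zeta\in N:\sharp\zeta\in TR^+\}$. Along $R$, the isotropic subspace $U$ meets $K^+$ trivially. So $\Pi|_N$ has rank at least $2n$ there, and hence on all of $R^+$ after shrinking. The rank is even and at most $2n+1$, so it equals $2n$. Thus $K^+$ is a bundle of rank $\epsilon$ and $N/K^+$ is a symplectic vector bundle.

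Along $R$ the subbundle $Z$ is isotropic of the maximal possible rank $n+\epsilon$. Hence it contains $K^+$, and $Z/K^+$ is Lagrangian. Extend $Z/K^+$ to a Lagrangian subbundle over a tubular neighborhood of $R$ in $R^+$, which we again call $R^+$. Let $Z^+\subset N$ be its preimage.

Then $(R^+,Z^+)$ is an extension of $(R,Z)$ with $K(R^+,Z^+)=K^+$. Prop.~\ref{flowout} gives a saturated extension $(A,\tilde Z)$ in which $A$ has codimension $(2n+\epsilon)-n=\rk\tilde Z$. Therefore $\tilde Z=N^*A$, and $\sharp N^*A\subset TA$.
\end{proof}

\section{Thickenings}\label{sec:thick}

We now carry out Steps (a) and (c). The passage to the graph is modelled on Weinstein's description of Poisson maps as those with coisotropic graph \cite{We2}.

Let $(C,E)$ be reducible. In the Poisson manifold $P=(M\times\un C,\ \pi\oplus-\un\pi)$ put
$$R=\{(m,q(m)):m\in C\},\qquad Z=\{(\xi,-\un\xi):\xi\in E^\circ\}.$$

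\begin{lemma}\label{graph}
a) $(R,Z)$ is an isotropic pair, and $Z\cong E^\circ$ identifies $K(R,Z)$ with $K$.

b) Let $(\hat A,\tilde Z)$ be a saturated extension of $(R,Z)$. Then a neighborhood of $R$ in $\hat A$ projects diffeomorphically onto a submanifold $A\subset M$, and $\tilde Z$ projects onto a bundle $\tilde E^\circ$, such that $(A,\tilde E)$ is a thickening of Marsden--Ratiu type. It is coisotropic if $\tilde Z=N^*\hat A$.
\end{lemma}
\begin{proof}
a) $Z$ is conormal by the definition of $\un\xi$, and isotropic by \eqref{eq:desc}. We have $\sharp(\xi,-\un\xi)=(\sharp\xi,\un\pi(\un\xi,\cdot))$. If $\sharp\xi\in TC$, then for every $\eta\in E^\circ$
$$\un\eta(q_*\sharp\xi)=\eta(\sharp\xi)=\un\pi(\un\xi,\un\eta),$$
so $\sharp(\xi,-\un\xi)\in TR$. The converse is clear.

b) Along $R$ we have $T\hat A\subset Z^\circ$. The bundle $Z^\circ$ contains no nonzero vector $(0,w)$, because $\xi\mapsto\un\xi$ is onto. So after shrinking, $\hat A$ is the graph of a map $p\colon A\to\un C$ with $A\supset C$ and $p|_C=q$.

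Shrinking further, we may assume three open conditions that hold along $R$: the map $p$ is a submersion, $\tilde Z\to T^*M$ is fiberwise injective, and $\tilde Z\to T^*\un C$ is fiberwise surjective. Finally, keep only those components of the fibers of $p$ that meet $C$. Their union is open, because $p$ and $q$ are submersions. The fibers of $p$ are now connected, because those of $q$ are.

Let $\tilde E^\circ$ be the image of $\tilde Z$ in $T^*M|_A$, so that $\tilde E|_C=E$. For $(\xi,-\eta)\in\tilde Z$, conormality reads $\xi|_{TA}=p^*\eta$. Every $\eta$ occurs, so $\tilde E\cap TA=\ker p_*$. Hence $(A,\tilde E)$ is a thickening with quotient map $p$, and $\un\xi=\eta$. Isotropy of $\tilde Z$ is eq.~\eqref{eq:desc} for $(A,\tilde E)$, and saturation gives $\sharp\tilde E^\circ\subset TA$.

If $\tilde Z=N^*\hat A$, then $\tilde Z$ contains $(\xi,0)$ for all $\xi\in N^*A$. So $N^*A\subset\tilde E^\circ$, that is, $\tilde E\subset TA$.
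\end{proof}

Combining Lemma \ref{graph} with Props.~\ref{flowout} and \ref{coiso}, and using Lemma \ref{ops}~a) for the converse implications, we obtain:

\begin{thm}\label{thick}
Let $(C,E)$ be a reduction datum.
\begin{itemize}
\item[i)] Suppose that $K$ has constant rank. Then $(C,E)$ is reducible if and only if it has a thickening $(A,\tilde E)$ of Marsden--Ratiu type. One can arrange $TA|_C=TC+\sharp E^\circ$.
\item[ii)] Suppose that some subbundle $U\subset E^\circ$ of corank at most one satisfies $U\cap K=0$. Then $(C,E)$ is reducible if and only if it has a coisotropic thickening.
\end{itemize}
\end{thm}

The thickening in i) has the least possible dimension, since every thickening of Marsden--Ratiu type satisfies $TA|_C\supset TC+\sharp E^\circ$. We can now state the main result, which makes no assumption on $K$.

\begin{thm}\label{main}
For any reduction datum $(C,E)$ in a Poisson manifold $M$, the following are equivalent:
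\begin{itemize}
\item[a)] $(C,E)$ is reducible;
\item[b)] conditions \eqref{c1}, \eqref{c2} and \eqref{c3} hold;
\item[c)] some stabilization of $(C,E)$ has a coisotropic thickening in $M\times\RR^{2k}$.
\end{itemize}
If they hold, $m\in C$ and $d=\dim K_m$, then on a neighborhood of $m$ statement c) holds with
$$k=\max(d-1,0).$$
For every $d\ge2$ there are examples in which no smaller $k$ is possible, even if one asks only for a thickening of Marsden--Ratiu type.
\end{thm}
\begin{proof}
The equivalence of a) and b) is Thm.~\ref{crit}, and c) implies a) by Lemma \ref{ops}.

Assume a). Embed $E^\circ$ in a trivial bundle, that is, choose a fiberwise injective $\lambda\colon E^\circ\to\RR^k$. By Lemma \ref{ops}~b) the stabilization is reducible and has $K=0$. So Thm.~\ref{thick}~ii) applies with $U=E_\lambda^\circ$.

For the local statement let $k=\max(d-1,0)$. Near $m$ choose a subbundle $U\subset E^\circ$ of corank at most one with $\dim(U_m\cap K_m)=k$. Choose $\lambda\colon E^\circ\to\RR^k$ injective on $U_m\cap K_m$. The condition $U\cap K\cap\ker\lambda=0$ expresses the injectivity of a bundle map on $U$. It holds at $m$, hence nearby. Restrict to a neighborhood meeting $C$ in a small foliation chart, and apply Thm.~\ref{thick}~ii) to the stabilization.

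The last assertion is proved in Ex.~\ref{ex:so}.
\end{proof}

We make no claim about the least $k$ that works along all of $C$ at once. When $E$ is transverse to $C$, thickenings can be described as Poisson maps:

\begin{cor}\label{retr}
Suppose that $TC+E=TM|_C$, and that either $K=0$ or $TC+\sharp E^\circ=TM|_C$. Then $(C,E)$ is reducible, with reduced structure $\un\pi$, if and only if $q$ extends to a Poisson submersion $p$ from a neighborhood of $C$ onto $(\un C,\un\pi)$ with $\ker p_*|_C=E$.
\end{cor}
\begin{proof}
In both cases Thm.~\ref{thick} gives a thickening with $TA|_C=TM|_C$. So $A$ is open and $\tilde E=\ker p_*$, and \eqref{eq:desc} says that $p$ is Poisson. The converse follows by restricting that equation to $C$.
\end{proof}

\section{Reduction in stages}\label{sec:stages}

In this Section we give conditions under which the hypotheses of Thm.~\ref{CZthm} are also necessary.

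\begin{lemma}\label{implies}
If $(C,E)$ has a thickening $(A,\tilde E)$ of Marsden--Ratiu type, then the hypotheses of Thm.~\ref{CZthm} hold with $D=\tilde E\cap TA$.
\end{lemma}
\begin{proof}
$D$ is integrable and $F\subset D|_C\subset E$. Since $D$ is the kernel of the quotient map of $A$, which restricts to a submersion on $C$, we have $TC+D|_C=TA|_C\supset\sharp E^\circ$. Now apply Lemma \ref{descends} to $(A,\tilde E)$, for which no $Y_a$ are needed. It gives $(\cL_X\pi)|_A\subset\tilde E\wedge TM|_A$ for all $X\in\tGamma(D)$.
\end{proof}

Together with Thms.~\ref{thick} and \ref{main} this yields:

\begin{cor}\label{conv}
If $K$ has constant rank, then $(C,E)$ is reducible if and only if the hypotheses of Thm.~\ref{CZthm} hold for some $(A,D)$. In general, $(C,E)$ is reducible if and only if they hold for some stabilization.
\end{cor}

Some degeneracy can be allowed without stabilizing. Let $D_C$ be a subbundle with $F\subset D_C\subset E$ and $\sharp E^\circ\subset TC+D_C$. Put $V=D_C/F\cong(TC+D_C)/TC$, and let $\rho\colon E^\circ\to V$ send $\xi$ to the class of $\sharp\xi$. The proof below is a division argument of de Rham--Saito type \cite{Sa}. The same threshold appears in Malgrange's Frobenius theorem with singularities \cite{Ma}.

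\begin{thm}\label{three}
Let $(C,E)$ be reducible, and let $M,\pi,C,E,D_C$ be real analytic. For $m\in C$ let $\mathcal O_m$ be the ring of analytic germs on $C$, and $I_m\subset\mathcal O_m$ the ideal generated by the minors of $\rho$ of size $\rk V$. Suppose that each $I_m$ is the unit ideal or has height at least $3$. Then the hypotheses of Thm.~\ref{CZthm} hold with $D|_C=D_C$.

The number $3$ cannot be replaced by $2$.
\end{thm}
\begin{proof}
In a local frame of $V$, with fiber coordinates $y^a$, the map $\rho$ has components $\rho^a\in\Gamma(W)$. The operator $\delta=\sum_a\rho^a\wedge\partial/\partial y^a$ is independent of the frame and gives a complex of bundles
\begin{equation}\label{koszul}
0\to S^3V^*\xrightarrow{\ \delta\ }S^2V^*\otimes W\xrightarrow{\ \delta\ }V^*\otimes\wedge^2W\xrightarrow{\ \delta\ }\wedge^3W .
\end{equation}

We claim that \eqref{koszul} is exact on analytic germs. We use the acyclicity criterion of \cite{PS,BE}: a complex $0\to L_n\to\dots\to L_0$ of finite free modules over a noetherian ring is exact if it is exact after localization at every prime $\mathfrak p$ whose local ring has depth less than $n$. As $\mathcal O_m$ is regular, we need only consider primes of height at most $2$. These do not contain $I_m$, so after localization the $\rho^a$ are part of a basis of $W$. Then \eqref{koszul} is a homogeneous part of the polynomial de Rham complex of $V$ tensored with an exterior algebra. By the Poincar\'e lemma its only cohomology is the cokernel of the last map. This proves the claim.

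Identify $V$ with a smooth complement of $F$ in $D_C$. Choose an embedding $\iota$ into $M$ of a neighborhood of the zero section of $V$, which is the identity on $C$ and has the inclusion $V\subset TM|_C$ as its vertical derivative there. Let $A$ be the image, and let $D$ be the preimage of $F$ under the bundle projection $A\to C$. Then $D$ is integrable, $D|_C=D_C$ and $TA|_C=TC+D_C$. Let the $Y_a$ extend the vector fields $\iota_*\partial/\partial y^a$. They satisfy \eqref{choice} and commute along $A$. Put
$$\kappa=\sum_ay^a\otimes\cL_{Y_a}\pi\in\Gamma(V^*\otimes\wedge^2W).$$
Then $\delta\kappa=\cJ=0$ by Thm.~\ref{crit}.

Locally choose analytic $f_i\in C^\infty_E(M)$ whose differentials frame $E^\circ$. Define local sections $\kappa^0$ of $V^*\otimes\wedge^2W$ and $T$ of $S^2V^*\otimes W$ by
$$\kappa^0(df_i,df_j)=\sum_ay^a\,Y_a\{f_i,f_j\}|_C,\qquad T(df_i)=\tfrac12\sum_{a,b}y^ay^b\,(Y_aY_bf_i)|_C .$$
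Thus $T(df_i)$ is the quadratic Taylor term of $f_i\circ\iota$ along the fibers. Eq.~\eqref{Yfg} reads
\begin{equation}\label{kappa}
\kappa=\kappa^0-\delta T .
\end{equation}
This shows that $\kappa$ does not depend on the frame or on the extensions $Y_a$, so it is globally defined. Since $\pi$ descends, $Y_a\{f_i,f_j\}|_C$ depends only on the class of $Y_a|_C$ in $D_C/F$. Hence $\kappa^0$ is analytic and independent of $\iota$.

By \eqref{kappa} we have $\delta\kappa^0=0$. By the claim $\kappa^0$ is locally $\delta$-exact, and hence so is $\kappa$. A partition of unity gives a global smooth $T'$ with $\kappa=\delta T'$. Lift $T'$ to a section of $S^2V^*\otimes TM|_C$, and modify $\iota$ by adding this section to its quadratic Taylor term along the fibers. This replaces $T$ by $T+T'$. By \eqref{kappa} the new $\kappa$ is zero, that is, $\cL_{Y_a}\pi\equiv0$ for all $a$.

Finally let $X$ extend a section of $D$, with $X|_C$ in $F$. Then $[Y_a,X]\equiv0$ because $D$ is involutive, so \eqref{c2} gives $\cL_X\pi\equiv0$. Such fields and the $Y_a$ provide the required frames of $D$.

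The last assertion is proved in Ex.~\ref{ex:so}.
\end{proof}

\section{Examples}\label{sec:ex}

We first revisit two examples of \cite{CZ}, and then turn to duals of Lie algebras.

\begin{ep}
In \cite[Ex.~7.2]{CZ} one has $\pi=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$ on $\RR^4$ and $C=\{x_4=0\}$. The bundle $E$ is spanned by $Y=\partial_4+\alpha\,\partial_1$, where $\alpha=\alpha(x_1,x_2,x_3)$. Here $\rho=\partial_3$ and $\cL_Y\pi\equiv-(\partial_1\alpha)\,\partial_1\wedge\partial_2$. So $\cJ=-(\partial_1\alpha)\,\partial_1\wedge\partial_2\wedge\partial_3$, and we recover the known condition $\partial_1\alpha=0$.
\end{ep}

\begin{ep}
Let $\alpha$ be a Poisson structure on $C$, and view $C$ as the zero section of $M=T^*C$, with $\pi=\sum_i\partial_{x_i}\wedge\partial_{y_i}$. Following \cite[Ex.~7.3]{CZ}, let $E^\circ$ be spanned by the covectors $\xi_j=dx_j+\frac12\sum_i\alpha_{ij}dy_i$. Then $\pi(\xi_j,\xi_l)=\alpha_{jl}$, so the datum is reducible with $\un\pi=\alpha$.

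Since $\sharp\xi_j$ equals $\partial_{y_j}$ modulo $TC$, we have $K=0$. Cor.~\ref{retr} gives a Poisson submersion from a neighborhood of the zero section of $T^*C$ onto $(C,\alpha)$, which is the identity on that Lagrangian section. This is the theorem of Karasev and Weinstein \cite{Ka,We1}, which we have not used above. See \cite{CM} for another direct proof.
\end{ep}

Now let $\g=\fa\oplus\fb$ be a decomposition of a Lie algebra into vector subspaces. Put
$$M=\g^*,\qquad C=\fb^\circ\cong\fa^*,\qquad E=\fa^\circ .$$
Then $F=0$ and $E^\circ=C\times\fa$, and $\pi$ descends to the linear bivector field given by $[x,y]_\fa$. For $x,y,z\in\fa$ define
$$\tau(x,y,z)=\big[z,[x,y]_\fb\big]_\fa .$$

\begin{lemma}\label{linear}
a) $(C,E)$ is reducible if and only if the cyclic sum of $\tau$ vanishes.

b) Suppose that the stabilization by $\lambda$ satisfies $(\dagger)$ near the origin, and let $\lambda_0\colon\fa\to\RR^k$ be the value of $\lambda$ there. Then $\tau(x,y,z)=0$ for all $x,y,z\in\ker\lambda_0$.
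\end{lemma}
\begin{proof}
a) At $\mu\in C$, the $E$-component of $\sharp z$ is the functional $v\mapsto\mu([z,v_\fb])$. Hence $\sum_a\rho^a_z\,Y_a\{x,y\}=\mu(\tau(x,y,z))$, and we conclude by \eqref{jac}.

b) At the origin of $M\times\RR^{2k}$, the covectors $x$ and $y$ lie in $E_\lambda^\circ$ and in the kernel of $\sharp$. So there $(\cL_Y\pi)(x,y)=Y([x,y])$ for every vector field $Y$, where $\pi$ now denotes the product structure. By $(\dagger)$ the covector $[x,y]$ annihilates $(D_C)_0$. So does $[x,y]_\fa+c\cdot d\sigma$ with $c=\lambda_0([x,y]_\fa)$, because it lies in $E_\lambda^\circ$. Their difference
$$\theta=[x,y]_\fb-c\cdot d\sigma$$
therefore annihilates $T_0C+(D_C)_0$.

The map $\mu\mapsto\sharp(z+\lambda_\mu(z)\cdot d\sigma)$ is a section of the bundle $TC+D_C$ that vanishes at the origin. So its derivative there takes values in $T_0C+(D_C)_0$. Its pairing with the constant covector $\theta$ is the linear function $\mu\mapsto\mu(\tau(x,y,z))$ on $\fa^*$. This function has zero derivative at the origin, so it vanishes.
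\end{proof}

The next example has a nontrivial reduced structure which neither theorem of \cite{CZ} can reach.

\begin{ep}\label{ex:double}
Let $\h$ be a semisimple Lie algebra, $\g=\h\oplus\h$ and $t\neq0,\frac12,1$. Let $\fb$ be the diagonal, and let $\fa$ consist of the elements $\hat x=(tx,(t-1)x)$. Then
$$[\hat x,\hat y]=(2t-1)\widehat{[x,y]}+t(1-t)\big([x,y],[x,y]\big),\qquad
\tau(\hat x,\hat y,\hat z)=t(1-t)\widehat{[z,[x,y]]}.$$
The cyclic sum of $\tau$ vanishes. So the datum is reducible, and $\un\pi$ is $2t-1$ times the Lie--Poisson structure of $\h^*$. Since $\tau\ne0$, Lemma \ref{linear}~b) with $k=0$ shows that $(\dagger)$ fails for every $D_C$. Hence neither \cite[Thm.~6.7]{CZ} nor \cite[Thm.~6.10]{CZ} applies.
\end{ep}

Our last example shows that the bounds in Thms.~\ref{main} and \ref{three} are optimal.

\begin{ep}\label{ex:so}
For $d\ge2$ take the symmetric decomposition of $\g=\mathfrak{so}(d+1)$, with $\fa=\RR^d$ and $\fb=\mathfrak{so}(d)$. Since $[\fa,\fa]\subset\fb$, the datum is reducible with $\un\pi=0$. At the origin $K_0=\fa$ has dimension $d$. For linearly independent $x,y\in\fa$,
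$$\tau(x,y,x)=[x,[x,y]]=\pm\big(|x|^2y-\langle x,y\rangle x\big)\neq0 .$$

If $k\le d-2$, then $\ker\lambda_0$ contains two independent vectors, whatever $\lambda$ is. By Lemma \ref{linear}~b) the stabilization violates $(\dagger)$ on every neighborhood of the origin. By Lemma \ref{implies} it has no thickening of Marsden--Ratiu type there. So $k=d-1$ in Thm.~\ref{main} cannot be lowered.

For $d=2$, $C$ is the equatorial plane in $\mathfrak{so}(3)^*$ and $E$ is the vertical direction. With $D_C=E$, the entries of $\rho$ are the two linear coordinates on $C$, up to sign. So $I_0$ has height $2$, and $I_m$ is the unit ideal for $m\ne0$. By the case $k=0$ above, the hypotheses of Thm.~\ref{CZthm} fail. So the number $3$ in Thm.~\ref{three} cannot be lowered.
\end{ep}

\end{document}
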